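# Consistency of the Hall–Müller–Yao derivative estimator: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hall, Müller and Yao (2009) asserts that their kernel estimator of a functional derivative is consistent. We show that the theorem is false under its printed hypotheses, even for Gaussian predictors and the zero regression function. We then give a one-page proof of a corrected theorem for the same estimator, with a rate. For regular finite-rank designs with normal errors, the corrected theorem covers every case in which the printed statement is true.

## 1. Background and summary

### The estimator

Let $(X_i,Y_i)$, $i\le n$, be i.i.d. with $Y=g(X)+\varepsilon$. Here $X\in L_2[0,1]$, and $\varepsilon$ is independent of $X$, with mean $0$ and variance $\sigma^2<\infty$. Let $\Gamma$ be the covariance operator of $X$, with eigenvalues $\theta_1\ge\theta_2\ge\cdots$ and orthonormal eigenfunctions $\psi_1,\psi_2,\dots$.

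Fix $x$ and $j$, and put $\psi=\psi_j$. Let $u$ be the $j$th unit eigenfunction of the sample covariance operator $\hat\Gamma$, signed so that $\langle u,\psi\rangle\ge0$. For bandwidths $h=h_1$ and $h_2$, put

$$\Delta_{il}=X_i-X_l,\quad t_{il}=\langle\Delta_{il},u\rangle,\quad Q_{il}=1-\frac{t_{il}^2}{\|\Delta_{il}\|^2},\quad q_{il}=1-\frac{\langle\Delta_{il},\psi\rangle^2}{\|\Delta_{il}\|^2},$$

$$K_i=K(\|X_i-x\|/h),\qquad w_{il}=K_iK_lK(Q_{il}/h_2),\qquad k_{il}=K_iK_lK(q_{il}/h_2).$$

All pair weights are zero when $\Delta_{il}=0$. Write $\sum'$ for the sum over ordered pairs with $t_{il}>0$. The estimator in [6] of the directional derivative $\gamma=g_x\psi$ is

$$\hat\gamma=\frac1D\sum\nolimits' w_{il}(Y_i-Y_l),\qquad D=\sum\nolimits' w_{il}t_{il}.$$

We call it *consistent* if $P(D>0)\to1$ and $\hat\gamma\to\gamma$ in probability.

Throughout, $B$ is the closed ball of radius $h$ about $x$, and $p(h)=P(X\in B)$. The letters $c,C$ denote positive constants independent of $n$.

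### Previous results

Theorem 3 of Hall, Müller and Yao [6] claims consistency under their Assumption 3:

- **(a)** $\sup_tE X(t)^4<\infty$.
- **(b)** $\theta_1>\dots>\theta_{j+1}$.
- **(c)** For a bounded linear functional $g_x$, the remainder $\rho(y)=g(y)-g(x)-g_x(y-x)$ is $o(\|y-x\|)$ as $y\to x$.
- **(d)** $\langle\Delta_{12},\psi\rangle$ has a density near $0$ that does not vanish at $0$.
- **(e)** $K$ is supported on $[0,1]$, is nonincreasing with bounded derivative, and $0<K(0)<\infty$.
- **(f)** $h,h_2\to0$, $\ \sqrt n\min(h,h_2)\to\infty$ and $(nh)^2Ek_{12}\to\infty$.

Condition (e) is printed with "nondecreasing", an evident misprint; compare Assumption 1 of [6]. We normalize $K(0)=1$, set $K=1$ on $(-\infty,0)$, and fix $a\in(0,1)$ with $K(a)>0$. We never use the derivative bound, so all our results, including the counterexamples, also apply to the uniform kernel.

The only proof I know is the one in [6, §5.4]. Müller and Yao [9] and Ferraty and Nagy [5] obtain consistency for different estimators, using additive structure and local linear fitting respectively.

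Two steps of the proof in [6] fail. Its denominator bound (34) is stated without proof and does not follow from (a)–(f). Its final variance estimate omits the covariances between pairs that share an observation.

### What is new

**I do not prove the printed statement, because it is false.** Examples 1 and 3 show that (f) is too weak even for $g\equiv0$. Example 2 shows that (a)–(f) do not even make $\gamma$ identifiable.

Theorem 1 repairs both defects. It keeps from [6] the split into a linear term, a remainder and noise. Its proof is simpler in three ways.

1. We work in the empirical direction $u$. One inequality for a single pair then replaces the basis expansions and the transfers between $u$ and $\psi$ in (26)–(33) of [6].
2. One second moment controls both the denominator and the noise.
3. For continuously differentiable $g$, neither (34) nor the density assumption (d) is needed.

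The whole proof is in Section 2. Section 3 shows that a correction is unavoidable, and Section 4 verifies the corrected hypotheses in concrete designs.

## 2. The corrected theorem and its proof

Choose any $r_n>0$ with $\sqrt n\,r_n\to\infty$. This margin allows for the estimation of $\psi$. Put

$$k^\pm_{il}=K_iK_lK\Big(\frac{q_{il}\mp r_n}{h_2}\Big),\qquad m=E\big[k^-_{12}\|\Delta_{12}\|\big],\qquad v^2=\frac{Ek^+_{12}}{n^2m^2}+\frac{E[k^+_{12}k^+_{13}]}{nm^2}.$$

**Theorem 1.** *Assume* (a), (b), (c), (e) *and*

- **(f′)** *$h,h_2\to0$, $m>0$ for large $n$, and $v\to0$.*

*Assume also one of the following:*

- **(C¹)** *$g$ is continuously differentiable near $x$.*
- **(S)** *$h\,E[k^+_{12};\ \|\Delta_{12}\|\le\delta h]=O(m)$ for some fixed $\delta>0$.*

*Then $\hat\gamma$ is consistent, and*

$$\hat\gamma-\gamma=O_p\big(\sqrt{h_2}+n^{-1/2}+v+\omega\big).$$

*Here $\omega$ is the Lipschitz constant of $\rho$ on $B$ under* (C¹)*, and $\omega=h^{-1}\sup_B|\rho|$ under* (S).

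In both cases $\omega\to0$, by the mean value inequality or by (c). Condition (S) says that very short pairs do not dominate.

**Proof.** *Step 1: the weights.* We first recall the standard perturbation bound (see [3]). By (a), $E\|X\|^4<\infty$, so Chebyshev's inequality in Hilbert–Schmidt norm gives $\|\hat\Gamma-\Gamma\|=O_p(n^{-1/2})$. Weyl's inequality $|\hat\theta_j-\theta_j|\le\|\hat\Gamma-\Gamma\|$ gives $\|(\Gamma-\theta_j)u\|\le2\|\hat\Gamma-\Gamma\|$. By (b) and the choice of sign, the left side is at least $c\|u-\psi\|$. Hence $\|u-\psi\|=O_p(n^{-1/2})$.

Now $|Q_{il}-q_{il}|\le2\|u-\psi\|$ and $K$ is monotone. So the event

$$\Omega=\{k^-_{il}\le w_{il}\le k^+_{il}\text{ for all }i,l\},$$

which depends only on the $X_i$, has probability tending to one.

Take $n$ so large that $h_2\le3/4$. If $w_{il}>0$, then $Q_{il}\le h_2$, and Pythagoras' theorem gives

$$\|\Delta_{il}\|\le2|t_{il}|,\qquad \|\Delta_{il}-t_{il}u\|\le2\sqrt{h_2}\,|t_{il}|.\tag{1}$$

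*Step 2: the denominator.* Expanding the square and using $k^+\le1$,

$$M:=E\sum_i\Big(\sum_lk^+_{il}\Big)^2\le n^2Ek^+_{12}+n^3E[k^+_{12}k^+_{13}]=(n^2mv)^2.\tag{2}$$

The sum $T=\sum_{i<l}k^-_{il}\|\Delta_{il}\|$ has mean $\binom n2m$. Its terms lie in $[0,2hk^+_{il}]$, and terms with disjoint indices are independent, as in Hoeffding [7]. Thus $\operatorname{Var}T\le4h^2M=o((n^2m)^2)$. By (1), $D\ge T/2$ on $\Omega$. Chebyshev's inequality gives

$$P(D\ge n^2m/5)\to1.\tag{3}$$

*Step 3: the numerator.* We have

$$D(\hat\gamma-\gamma)=\sum\nolimits' w_{il}\,g_x(\Delta_{il}-t_{il}\psi)+\sum\nolimits' w_{il}(\varepsilon_i-\varepsilon_l)+\sum\nolimits' w_{il}\{\rho(X_i)-\rho(X_l)\}.$$

By (1), the first sum is at most $\|g_x\|(2\sqrt{h_2}+\|u-\psi\|)D$ in absolute value.

The second sum equals $\sum_i\alpha_i\varepsilon_i$, where $\alpha_i=\sum_lw_{il}\operatorname{sgn}t_{il}$. Its second moment on $\Omega$ is $\sigma^2E[\sum_i\alpha_i^2;\Omega]\le\sigma^2M$. By (2) and (3), it is $O_p(vD)$.

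Under (C¹), the third sum is at most $2\omega D$ in absolute value, by (1). Under (S), it is at most $2\omega h\sum'w_{il}$. Separating long and short pairs, on $\Omega$ we have

$$h\sum\nolimits' w_{il}\le\frac{2D}{\delta}+h\sum_{i<l}k^+_{il}\,1\{\|\Delta_{il}\|\le\delta h\}.$$

The last term has mean $O(n^2m)$, so it is $O_p(D)$ by (3). In both cases the third sum is $O_p(\omega D)$. Dividing by $D$ finishes the proof. ∎

**Relation to the printed hypotheses.** In (34) and in its last display, the proof in [6] takes for granted that weighted pairs have length of order $h$, and that estimating $\psi$ does not change the order of the total weight. The population form of these two assertions is $m\asymp hEk^+_{12}$.

When this holds, (S) is automatic. Also, since $m\le2hEk_{12}\le2hEk^+_{12}$, the first term of $v^2$ has order $\{(nh)^2Ek_{12}\}^{-1}$, which is exactly the quantity controlled by (f). The only further requirement is that the second term of $v^2$, the omitted covariance, tend to zero.

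For smooth $g$, the qualitative claim of [6] survives for every design that [6] allows.

**Corollary 2.** *Suppose that* (a)–(f) *hold for some bandwidths, and that* (C¹) *holds. Then there is a sequence $\beta_n\to0$, not depending on $g$, such that $\hat\gamma$ is consistent whenever $h,h_2\to0$ and $\min(h,h_2)\ge\beta_n$.*

**Proof.** Put

$$\mu(\beta)=E\big[\|\Delta_{12}\|;\ \max(\|X_1-x\|,\|X_2-x\|,2q_{12})\le a\beta\big].$$

By (f), $Ek_{12}>0$ for arbitrarily small bandwidths, so $\mu(\beta)>0$ for every $\beta>0$. Let $\beta_n\to0$ so slowly that $n\mu(\beta_n)^2\to\infty$ and $\sqrt n\beta_n\to\infty$. Take $r_n=a\beta_n/2$. Then $m\ge K(a)^3\mu(\beta_n)$, and $v^2\le2/(nm^2)\to0$. ∎

## 3. The printed statement is false

**Lemma 3.** *Let $\varepsilon\sim N(0,\sigma^2)$ with $\sigma>0$. For every $g$ and every $\eta>0$,*

$$P(D>0,\ |\hat\gamma-\gamma|\le\eta)\le\frac\eta\sigma\sqrt{nh^2p(h)}.$$

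*Hence consistency requires $nh^2p(h)\to\infty$.*

**Proof.** Let $N$ count the $X_i$ in $B$. With $\alpha_i$ as above,

$$D\hat\gamma=\sum_i\alpha_iY_i,\qquad D=\sum_i\alpha_i\langle X_i-x,u\rangle.$$

Since $\alpha_i=0$ unless $X_i\in B$, Cauchy–Schwarz gives $D^2\le Nh^2\sum_i\alpha_i^2$. Given predictors with $D>0$, the estimator is therefore normal with variance at least $\sigma^2/(Nh^2)$. It falls in a given interval of length $2\eta$ with conditional probability at most $\eta h\sqrt N/\sigma$. Finally, $E\sqrt N\le\sqrt{np(h)}$. ∎

In the examples, $x=0$, $j=1$, and $(\psi_\nu)$ is the cosine basis, which is uniformly bounded.

**Example 1: (f) is too weak.** Let $X=\xi\psi_1$, with $\xi$ and $\varepsilon$ independent standard normal variables. Let $g$ be any smooth functional, for instance $g\equiv0$. Take $h=h_2=n^{-2/5}$.

Conditions (a)–(e) hold, with $\theta_1=1>\theta_2=0$. Since $q_{12}=0$, we have $Ek_{12}=\{EK(|\xi|/h)\}^2\asymp h^2$. Thus $\sqrt n\,h=n^{1/10}$ and $(nh)^2Ek_{12}\asymp n^{2/5}$, so (f) holds.

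But $nh^2p(h)\asymp n^{-1/5}$. By Lemma 3, the probability that $\hat\gamma$ is defined and lies within any fixed distance of $\gamma$ tends to **zero**.

Example 3 below shows the same failure for an infinite-dimensional Gaussian process.

**Example 2: slower bandwidths alone cannot repair the statement.** Let $Z$ be uniform on $[-1,1]$. Independently, let $P(A=2^{-\nu})=7\cdot8^{-\nu}$ for $\nu\ge1$. Put

$$X=A^2Z\,\psi_1+A\,\psi_2.$$

The two coordinates are bounded and uncorrelated, with variances $7/381>56/6975$. So (a) and (b) hold.

Since $EA^{-2}=7$, the first coordinate has a bounded density $f$. The difference of two copies then has a continuous density, equal to $\int f^2>0$ at the origin. So (d) holds.

Pairs with the same value of $A$ have $q=0$. Using the largest value of $A$ not exceeding $ah/2$ gives $Ek_{12}\ge ch^6$. So (f) holds for all $h,h_2\to0$ with $nh^4\to\infty$ and $nh_2^2\to\infty$.

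Write $y_\nu=\langle y,\psi_\nu\rangle$ and define

$$g(y)=\max\{-y_2^2,\min(y_1,y_2^2)\},\qquad \tilde g(y)=y_1.$$

Both satisfy (c). The first has $\gamma=0$, because $|g(y)|\le\|y\|^2$, and the second has $\gamma=1$. Yet $g(X)=\tilde g(X)$ almost surely, so the two models generate identical data. **No estimator** is consistent in both.

Some hypothesis such as (C¹) or (S) is therefore unavoidable. The bound (34) of [6] fails here, because every pair in $B$ has $|\langle\Delta_{il},\psi\rangle|\le2h^2$.

## 4. The corrected hypotheses in concrete designs

Assume $\sqrt n\,h_2\to\infty$, as in (f), and take $r_n=ah_2/2$. Put $\tau=\sqrt{h_2}\le1$ and $b=a^2/4$. Write $X_i-x=s_i\psi+U_i$ with $U_i\perp\psi$, so that $q_{12}=\|U_1-U_2\|^2/\|\Delta_{12}\|^2$. Then

$$k^+_{12}>0\ \Longrightarrow\ X_1,X_2\in B\ \text{ and }\ \|U_1-U_2\|\le2\tau\|\Delta_{12}\|\le4\tau h.\tag{4}$$

For a lower bound, consider the event

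$$G=\{s_1,-s_2\in[ah/4,ah/2],\ \ \|U_1+U_2\|\le bh,\ \ \|U_1-U_2\|\le b\tau h\}.$$

On $G$ we have $\|X_i-x\|\le ah$ for $i=1,2$, $\|\Delta_{12}\|\ge ah/2$ and $q_{12}\le ah_2/2$. Hence $k^-_{12}\ge K(a)^3$ there, and

$$Ek_{12}\ge cP(G),\qquad m\ge chP(G).\tag{5}$$

### Finite rank: the correction is exact

**Proposition 4.** *Suppose that $X-x$ lies in the span of $\psi_1,\dots,\psi_d$, where $d\ge j$, and has a density there that is bounded above and away from zero near the origin. Assume* (a)–(f)*. Then $\hat\gamma$ is consistent if $nh^{d+2}\to\infty$. For nondegenerate normal errors, this condition is also necessary.*

**Proof.** Computing volumes, and using (4) for the upper bounds,

$$P(G)\ge ch^{2d}\tau^{d-1},\qquad Ek^+_{12}\le Ch^{2d}\tau^{d-1},\qquad E[k^+_{12}k^+_{13}]\le Ch^{3d}\tau^{2d-2}.$$

By (5), $m\ge chEk^+_{12}$, so (S) holds. The same bounds give

$$v^2\le\frac{C}{(nh)^2Ek_{12}}+\frac{C}{nh^{d+2}}.$$

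Theorem 1 gives sufficiency. Lemma 3 gives necessity, since $p(h)\asymp h^d$. ∎

### Gaussian processes

We use two published facts about a centered Gaussian element $Z$ of a separable Hilbert space. Neither is used in Theorem 1.

- **Shifts** ([1]; [8, §3]). If $z$ lies in the Cameron–Martin space of $Z$, there is $c_z>0$ such that, for all $y>0$,
$$c_zP(\|Z\|\le y)\le P(\|Z+z\|\le y)\le P(\|Z\|\le y).$$
- **Dilations** ([4]). The function $t\mapsto\log P(\|Z\|\le e^t)$ is concave. The theorem in [4] is finite-dimensional, and passes to the limit along finite-dimensional projections.

**Proposition 5.** *Suppose that $X$ is Gaussian,* (b) *holds, and $x-EX=\sum_\nu\theta_\nu^{1/2}z_\nu\psi_\nu$ with $\sum z_\nu^2<\infty$. Then* (S) *holds.*

**Proof.** Let $F(y)=P(\|U_1-U_2\|\le y)$. The four variables $s_1$, $s_2$, $U_1+U_2$ and $U_1-U_2$ are independent. The third is distributed as a Cameron–Martin shift of the fourth. The shift inequality and (4) give

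$$P(G)\ge ch^2F(bh)F(b\tau h),\tag{6}$$

$$E[k^+_{12};\ \|\Delta_{12}\|\le\delta h]\le Ch^2F(2h)F(2\delta\tau h).$$

Take $\delta=b^2/4$. Then $2\delta\tau h\le b\tau h\le bh\le2h$, and the outer two numbers have the same product as the inner two. Concavity gives $F(2h)F(2\delta\tau h)\le F(bh)F(b\tau h)$. Now (5) gives (S). ∎

**Brownian motion.** Let $X$ be Brownian motion, with $x$ as in Proposition 5. It is classical that $-\log P(\|X\|\le y)\sim1/(8y^2)$ as $y\to0$; see [2, 8]. By independence of the scores,

$$P(\|X\|\le y/\sqrt2)\le F(y)\le\frac{P(\|X\|\le y)}{P(|\langle X,\psi\rangle|\le y/\sqrt2)},$$

so $-\log F(y)\asymp y^{-2}$.

By (5) and (6), $v^2\le2/(nm^2)\le C/\{nh^6F(b\tau h)^4\}$. Therefore $\hat\gamma$ is consistent for every $g$ satisfying (c), provided that $h,h_2\to0$ and $h^2h_2\log n\ge C$ for a large enough $C$.

On the other hand, $Ek_{12}\le F(4\tau h)$, so the printed condition (f) already forces $h^2h_2\log n\ge c$ for large $n$. Here the correction costs at most a constant factor in the bandwidth.

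**Example 3: failure in infinite dimensions.** Let $X$ be centered Gaussian with $\theta_\nu=e^{-\nu^2}$. Let $x=0$, $j=1$, $g\equiv0$ and $\varepsilon\sim N(0,1)$. Then (a)–(e) hold, as do the additional conditions (P₁) and Assumption 4 of [6].

The function $p$ is continuous, positive and increasing, so we can define $h\to0$ by $nh^{3/2}p(h)=1$. Put $L=\log(1/h)$ and $h_2=L^{-2}$. Since $nh^2p(h)=h^{1/2}\to0$, Lemma 3 shows that $\hat\gamma$ is inconsistent. It remains to check (f).

By independence, $p(h)\le ChF(2h)$. Hence $nh^2=h^{1/2}/p(h)\to\infty$. Also $h_2\ge h$ for large $n$, so $\sqrt n\min(h,h_2)\to\infty$.

The coordinates $\zeta_\nu$, $\nu\ge2$, of $U_1-U_2$ are independent $N(0,2\theta_\nu)$ variables. Put

$$y=b\tau h,\qquad d=\lceil2\sqrt L\rceil,\qquad \lambda=\frac{b\tau}{2\sqrt{2d}}.$$

Then $E\sum_{\nu>d}\zeta_\nu^2\le Ch^4=o(y^2)$. By Markov's inequality, this tail sum is at most $y^2/2$ with probability at least $1/2$ for large $n$. A centered normal variable satisfies $P(|\zeta|\le\lambda z)\ge\lambda P(|\zeta|\le z)$ for $0\le\lambda\le1$. Therefore

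$$F(y)\ge\frac12\prod_{\nu=2}^dP\Big(|\zeta_\nu|\le\frac y{\sqrt{2d}}\Big)\ge\frac{\lambda^d}2\prod_{\nu=2}^dP(|\zeta_\nu|\le2h)\ge\frac{\lambda^d}2F(2h).$$

Here $\lambda^d=\exp\{-O(\sqrt L\log L)\}=h^{o(1)}$. By (5) and (6), $Ek_{12}\ge ch^2F(y)^2\ge h^{o(1)}p(h)^2$. Consequently

$$(nh)^2Ek_{12}\ge h^{-1+o(1)}\to\infty.$$

All the printed hypotheses hold, and the estimator is inconsistent.

I do not claim that (f′) is necessary for every infinite-dimensional design. The necessity results proved here are Lemma 3 and Proposition 4.
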